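\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Cok{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\grade{\operatorname{grade}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\op{\mathrm{op}}
\def\p{\mathfrak{p}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\syz{\Omega}
\def\tr{\operatorname{Tr}}

\begin{document}
\title{Generators of dual modules and higher torsionfreeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otake recently proved that a module over a commutative noetherian ring is $3$-reflexive exactly when it is $3$-torsionfree. We give a short and elementary proof of this theorem, based on one formula for the number of generators of a dual module over a local ring of depth at most one. We also derive both of Otake's grade criteria for higher torsionfreeness from a single dimension shift.
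\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The stable module theory of Auslander and Bridger \cite{AB} offers two higher analogues of reflexivity. Let $X$ be a finitely generated module over a two-sided noetherian ring $\Lambda$, and write $\syz$ and $\tr$ for the syzygy and the transpose. The first analogue, {\em $n$-torsionfreeness}, asks that $\Ext^i_{\Lambda^{\op}}(\tr X,\Lambda)$ vanish for $1\le i\le n$. The second, {\em $n$-reflexivity}, asks that the natural morphism $X\to\syz^n\tr\syz^n\tr X$ be invertible in the stable category. The first condition always implies the second, and for $n=1$ they agree. For $n=2$ they agree over commutative rings by a result of Auslander and Bridger, whereas Marczinzik \cite{Marc} found a finite-dimensional algebra over which they differ. The commutative case with $n=3$ was settled by Otake \cite[Theorem 1.2]{O}. Our main purpose is to give a simpler proof of that result.

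\begin{thm}[Otake; Theorem \ref{three}]\label{main1}
A finitely generated module over a commutative noetherian ring is $3$-reflexive if and only if it is $3$-torsionfree.
\end{thm}

The proof in \cite{O} has three parts. A comparison of socles in depth zero shows that a $3$-reflexive $R$-module $M$ is reflexive \cite[Lemma 5.11]{O}. A strengthened form of an exact sequence of Auslander and Reiten \cite{AR} then shows that $\Ext^3_R(\tr M,R)$ has projective dimension at most one \cite[Proposition 5.8]{O}. Finally, this module is shown to vanish \cite[Theorem 5.10]{O}. The last part uses a theorem of Auslander \cite{Aus}, the new intersection theorem, passage to the completion, and a theorem of Dao, Kobayashi and Takahashi \cite{DKT} on the trace ideal of a canonical module.

We use none of these results. Instead we show, by a direct calculation with elements, that
\begin{equation}\label{formula}
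\mu\bigl((\syz(M^\ast))^\ast\bigr)=\mu(M^\ast)+\mu\bigl(\Ext^1_R(M^\ast,R)\bigr)
\end{equation}
whenever $R$ is local of depth at most one and $M$ has no nonzero free summand. Here $(-)^\ast$ is the $R$-dual, $\mu$ is the minimal number of generators, and the syzygy is minimal. Now $\syz^3\tr M$ is just $\syz(M^\ast)$. If two applications of this operation lead back to $M$, then \eqref{formula} forces the two Ext modules met on the way to vanish. Over an arbitrary commutative noetherian ring they therefore have grade at least two, and the theorem follows by dualizing one short exact sequence twice.

The idea of following a numerical invariant along two applications of $\syz^3\tr$ comes from \cite[Lemma 5.11]{O}, which is the closest earlier argument. The invariant there is the dimension of the socle, and it detects the failure of reflexivity. The advantage of \eqref{formula} is that it also holds in depth one and that its error term is the third obstruction $\Ext^3_R(\tr M,R)$ itself. Two familiar observations enter its proof, and we reprove them there. One, going back to Bass \cite{Bass}, is that in dimension one the dual of a module without free summands is a module over the endomorphism ring of the maximal ideal; see also \cite[Lemma 4.9]{LW} and \cite[Section 2]{Kob}. The other is that the socle of a local ring kills minimal syzygies, which excludes free summands; see, for instance, \cite[Lemma 2.1]{GGP}.

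The other main result of \cite{O}, namely \cite[Theorem 1.1]{O}, also has a short direct proof. For modules $X$ and $Y$ over a commutative noetherian ring $R$, we say that $X$ satisfies $(\widetilde{S_n})$ {\em relative to} $Y$ if $\depth_{R_\p}X_\p\ge\min\{n,\depth_{R_\p}Y_\p\}$ for all $\p\in\spec R$. This is the modified Serre condition of \cite{O}.

\begin{thm}[Otake; Section \ref{secgrade}]\label{main2}
Let $X$ be a finitely generated module over a two-sided noetherian ring $\Lambda$. Fix $n\ge0$, and put $E^i=\Ext^i_{\Lambda^{\op}}(\tr X,\Lambda)$.
\begin{enumerate}[\rm(1)]
\item The module $X$ is $n$-torsionfree precisely when it is an $n$-th syzygy and $\grade_\Lambda E^i\ge i-1$ for $1\le i\le n$. The same holds with ``a direct summand of an $n$-th syzygy'' in place of ``an $n$-th syzygy''.
\item Suppose that $\Lambda$ is a module-finite algebra over a commutative noetherian ring $R$ and satisfies $(\widetilde{S_n})$ relative to $R$. Then $X$ is $n$-torsionfree precisely when it satisfies $(\widetilde{S_n})$ relative to $\Lambda$ and $\grade_RE^i\ge i$ for $1\le i\le n$.
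\end{enumerate}
\end{thm}

The paper is arranged as follows. Section 2 fixes notation and collects standard facts. Section 3 contains the proofs of \eqref{formula} and Theorem \ref{main1}. Section 4, which is independent of Section 3, contains the proof of Theorem \ref{main2}.

\section{Syzygies, transposes and grades}

From now on, rings are two-sided noetherian and modules are finitely generated right modules. For a module $X$ over a ring $\Lambda$, we put $X^\ast=\Hom_\Lambda(X,\Lambda)$ and write $\varphi_X:X\to X^{\ast\ast}$ for the evaluation map. The map $\varphi_{X^\ast}$ is always injective, as it has the left inverse $(\varphi_X)^\ast$. We write $X\approx Y$ if $X\oplus P\cong Y\oplus Q$ for some projective modules $P$ and $Q$. This is the same as being isomorphic in the stable category.

\begin{dfn}
Let $P_1\xrightarrow{\partial}P_0\to X\to0$ be a projective presentation.
\begin{enumerate}[\rm(1)]
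\item The {\em syzygy} and the {\em transpose} of $X$ are $\syz X=\operatorname{Im}\partial$ and $\tr X=\Cok\partial^\ast$. Up to $\approx$, they depend only on the class of $X$ under $\approx$.
\item We call $X$ an {\em $n$-th syzygy} if there is an exact sequence $0\to X\to G_{n-1}\to\cdots\to G_0$ with each $G_i$ projective. For $n=0$ this is no condition.
\item The {\em grade} of $X$ is $\grade_\Lambda X=\inf\{i\mid\Ext^i_\Lambda(X,\Lambda)\ne0\}$.
\end{enumerate}
\end{dfn}

Take a projective resolution $Q_\bullet$ of $X^\ast$. Splicing it with $0\to X^\ast\to P_0^\ast\to P_1^\ast\to\tr X\to0$ gives a projective resolution of $\tr X$, whose dual is $P_1\to P_0\to Q_0^\ast\to Q_1^\ast\to\cdots$. Hence, with $E^i=\Ext^i_{\Lambda^{\op}}(\tr X,\Lambda)$, the complex
\begin{equation}\label{complex}
0\to X\xrightarrow{\alpha}Q_0^\ast\to Q_1^\ast\to Q_2^\ast\to\cdots
\end{equation}
has cohomology $E^1$ at $X$ and $E^{i+2}$ at $Q_i^\ast$. Here $\alpha$ is $\varphi_X$ followed by the inclusion $X^{\ast\ast}\to Q_0^\ast$. Thus $E^1$ and $E^2$ are the kernel and the cokernel of $\varphi_X$, and $E^3\cong\Ext^1_{\Lambda^{\op}}(X^\ast,\Lambda)$. In particular,
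\begin{equation}\label{3tf}
X\text{ is $3$-torsionfree}\iff X\text{ is reflexive and }\Ext^1_{\Lambda^{\op}}(X^\ast,\Lambda)=0.
\end{equation}

Put $X_0=X$, and for $i\ge0$ let $X_{i+1}$ be the cokernel of the map in \eqref{complex} with target $Q_i^\ast$. Then $X_i\approx\tr\syz^i\tr X$, and there are exact sequences
\begin{equation}\label{pieces}
0\to E^{i+1}\to X_i\to Q_i^\ast\to X_{i+1}\to0\qquad(i\ge0).
\end{equation}
The natural morphism $X\to\syz^nX_n\approx\syz^n\tr\syz^n\tr X$ is obtained by comparing the complex
$$
0\to X\to Q_0^\ast\to\cdots\to Q_{n-1}^\ast\to X_n\to0
$$
with a projective resolution of $X_n$. When $X$ is $n$-torsionfree, this complex is exact, so it is itself a truncated projective resolution. This gives the classical fact that {\em an $n$-torsionfree module is an $n$-th syzygy and is $n$-reflexive}; see \cite[Theorem 2.17]{AB}.

Lastly, for modules $E$ and $N$ over a commutative ring $R$, we have the standard equality
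\begin{equation}\label{depth}
\inf\{j\mid\Ext^j_R(E,N)\ne0\}=\inf\{\depth_{R_\p}N_\p\mid\p\in\supp_RE\},
\end{equation}
where the zero module has infinite depth; see \cite[Proposition 1.2.10]{BH}.

\section{Generators of dual modules and $3$-reflexivity}

In this section $R$ is a commutative ring. A module over a local ring $(R,\m)$ is called {\em stable} if it has no nonzero free summand. Equivalently, every linear form on it takes values in $\m$. We begin with formula \eqref{formula}.

\begin{lem}\label{count}
Let $(R,\m,k)$ be a local ring of depth at most one and $M$ a stable $R$-module. Let $0\to K\to F\to M^\ast\to0$ be exact, with $F$ free and $K\subseteq\m F$. Then $K$ is stable, and
$$
\mu(K^\ast)=\mu(M^\ast)+\mu(\Ext^1_R(M^\ast,R)).
$$
\end{lem}

\begin{proof}
Let $x=0$ if $\depth R=0$, and let $x\in\m$ be a nonzerodivisor if $\depth R=1$. As $R/(x)$ has depth zero, there is $s\in R$ with $((x):s)=\m$. We have
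$$
K\cap xF=xK\qquad\text{and}\qquad sF\subseteq K+xF.
$$
The equality holds because $x$ is either zero or a nonzerodivisor on $F/K\cong M^\ast$. For the inclusion, note that each $g\in M^\ast$ takes values in $\m$, so $sg$ takes values in $(x)$. Since $x$ is zero or a nonzerodivisor, this gives $sg\in xM^\ast$. Hence $s(F/K)\subseteq x(F/K)$, as required.

From $K\subseteq\m F$ we get $sK\subseteq K\cap xF=xK$. A surjection $K\to R$ would thus give $s\in(x)$, which is false. So $K$ is stable.

Next, consider the exact sequence $F^\ast\to K^\ast\to\Ext^1_R(M^\ast,R)\to0$. Since $\mu(F^\ast)=\mu(M^\ast)$, it suffices to show that $F^\ast\otimes_Rk\to K^\ast\otimes_Rk$ is injective. Let $f\in F^\ast$ satisfy $f|_K=\sum a_ig_i$ with $a_i\in\m$ and $g_i\in K^\ast$. Given $e\in F$, choose $u\in K$ with $se-u\in xF$. Then $\m u\subseteq K\cap xF=xK$, and therefore
$$
sf(e)\equiv f(u)=\sum g_i(a_iu)\equiv0\pmod{(x)}.
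$$
Thus $f(e)\in\m$ for all $e\in F$, which means that $f\in\m F^\ast$.
\end{proof}

We can now prove Theorem \ref{main1}. The argument needs only some stable isomorphism, not the natural one, so we include condition (3) below.

\begin{thm}\label{three}
For a module $M$ over a commutative noetherian ring $R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $M$ is $3$-torsionfree.
\item $M$ is $3$-reflexive.
\item $M\approx\syz^3\tr\syz^3\tr M$.
\end{enumerate}
\end{thm}

\begin{proof}
We saw (1)$\Rightarrow$(2) in Section 2, and (2)$\Rightarrow$(3) is trivial. Assume (3). Since $\syz^2\tr N\approx N^\ast$ for every module $N$, there is a module $K$ with
$$
K\approx\syz(M^\ast)\qquad\text{and}\qquad M\approx\syz(K^\ast).
$$
This hypothesis is symmetric in $M$ and $K$, and it localizes. Put $E=\Ext^1_R(M^\ast,R)$ and $E'=\Ext^1_R(K^\ast,R)$. By \eqref{3tf}, we must show that $M$ is reflexive and $E=0$. We are free to change $M$ and $K$ by projective summands, as this affects neither their reflexivity nor $E$ and $E'$.

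Suppose first that $(R,\m,k)$ is local of depth at most one. We may take $M$ stable and $K$ the minimal syzygy of $M^\ast$. Let $L$ be the minimal syzygy of $K^\ast$. By Lemma \ref{count}, applied to $M$ and then to $K$, the module $L$ is stable and
$$
\mu(L^\ast)=\mu(M^\ast)+\mu(E)+\mu(E').
$$
By hypothesis, $L\oplus R^{\oplus a}\cong M\oplus R^{\oplus b}$ for some $a$ and $b$. The additive functor $N\mapsto N^\ast/\Hom_R(N,\m)$ kills stable modules and sends $R$ to $k$, so $a=b$. Hence $\mu(L^\ast)=\mu(M^\ast)$, and $E=E'=0$.

Now let $R$ be arbitrary. We have just shown that $E_\p=0$ whenever $\depth R_\p\le1$. By \eqref{depth}, this gives $E^\ast=\Ext^1_R(E,R)=0$. We may assume that there is an exact sequence $0\to K\to P\to M^\ast\to0$ with $P$ projective. Dualizing it yields exact sequences
$$
0\to M^{\ast\ast}\to P^\ast\to C\to0\qquad\text{and}\qquad0\to C\to K^\ast\to E\to0.
$$
The second shows that $K^{\ast\ast}\to C^\ast$ is bijective and that $E'$ embeds in $\Ext^1_R(C,R)$. Dualizing the first, we therefore obtain a commutative diagram with exact rows
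$$
\xymatrix@R-.5pc{
0\ar[r]&K\ar[r]\ar[d]^{\varphi_K}&P\ar[r]\ar[d]^{\cong}&M^\ast\ar[r]\ar[d]^{\varphi_{M^\ast}}&0\\
0\ar[r]&K^{\ast\ast}\ar[r]&P^{\ast\ast}\ar[r]&M^{\ast\ast\ast}\ar[r]&\Ext^1_R(C,R)\ar[r]&0.
}
$$
As $\varphi_{M^\ast}$ is injective, $K$ is reflexive. By symmetry, so is $M$. Then $\varphi_{M^\ast}$ is bijective, whence $\Ext^1_R(C,R)=0$ and $E'=0$. By symmetry again, $E=0$.
\end{proof}

\begin{rmk}
\begin{enumerate}[\rm(1)]
\item In \cite{O}, the equivalence of (2) and (3) is a case of a separate result \cite[Proposition 5.14]{O}, proved through the direct finiteness of stable endomorphism rings.
\item The bound on the depth in Lemma \ref{count} is sharp. Over a regular local ring $(R,\m)$ of dimension two, the module $M=\m$ is stable, but $M^\ast\cong R$ and $K=0$.
\end{enumerate}
\end{rmk}

\section{Grade criteria for higher torsionfreeness}\label{secgrade}

In this section we prove Theorem \ref{main2}. In \cite{O}, part (1) is deduced from the splitting of the natural morphism together with \cite[Theorem 2.17 and Proposition 2.26]{AB}. Part (2) is proved there by chasing depths along \eqref{complex}, with separate arguments for $n=1$, $n=2$ and $n\ge3$. We perform that chase with the functors $\Ext^j(E,-)$ in place of depth, where $E$ is the first nonzero cohomology module of \eqref{complex}. This treats both parts at once. We keep the notation of Section 2.

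\begin{proof}[Proof of Theorem \ref{main2}]
If $X$ is $n$-torsionfree, then the grade conditions hold trivially and $X$ is an $n$-th syzygy. In the setting of (2), the depth lemma then shows that $X$ satisfies $(\widetilde{S_n})$ relative to $\Lambda$.

Conversely, assume the conditions in (1), in the form with direct summands, or those in (2). Suppose that $X$ is not $n$-torsionfree. Let $m\ge1$ be least with $E:=E^m\ne0$, so that $m\le n$. Put $H^j=\Ext^j_\Lambda(E,-)$ in case (1) and $H^j=\Ext^j_R(E,-)$ in case (2).

In case (1), the grade condition says that $H^j(\Lambda)=0$ for $j\le m-2$. In case (2), equality \eqref{depth} gives $\depth R_\p\ge m$ for every $\p\in\supp_RE$. For these primes, the two Serre conditions show that $\Lambda_\p$ and $X_\p$ have depth at least $m$ as well. By \eqref{depth} again, $H^j(\Lambda)=H^j(X)=0$ for $j\le m-1$.

In both cases, then, $H^j$ vanishes on projective $\Lambda$-modules for $j\le m-2$. By \eqref{pieces}, the module $E$ embeds in $X_{m-1}$, and $0\to X_i\to Q_i^\ast\to X_{i+1}\to0$ is exact for $0\le i\le m-2$. The connecting maps are therefore injections
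\begin{equation}\label{shift}
0\ne H^0(X_{m-1})\hookrightarrow H^1(X_{m-2})\hookrightarrow\cdots\hookrightarrow H^{m-1}(X_0).
\end{equation}
In case (2), this contradicts $H^{m-1}(X)=0$.

In case (1), the module $X$ embeds in a projective module, so $E^1=0$ and $m\ge2$. The image of the last map in \eqref{shift} is the kernel of $H^{m-1}(\alpha)$, so $H^{m-1}(\alpha)$ is not injective. On the other hand, since $m\le n$, there is an exact sequence $0\to X\oplus X'\to P\to Y\to0$ with $P$ projective and $Y$ an $(m-1)$-st syzygy. Induction on $j$ shows that $H^j$ vanishes on $(j+1)$-st syzygies for $0\le j\le m-2$. Hence $H^{m-2}(Y)=0$, and the component $\beta:X\to P$ induces an injection $H^{m-1}(\beta)$. Because $Q_0\to X^\ast$ is surjective, every homomorphism from $X$ to a projective module factors through $\alpha$. In particular $\beta$ does, so $H^{m-1}(\alpha)$ is injective. This contradiction finishes the proof.
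\end{proof}

\end{document}
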